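# A short proof of Ou's characterization of uniruled compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a compact Kähler manifold is uniruled if and only if its canonical bundle is not pseudoeffective. The proof uses holomorphic discs that extend across the unit circle, one contraction in the sup norm, and a finite-dimensional maximum principle.

## 1. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n\ge1$. It is *uniruled* if it is dominated by a family of rational curves. That is, there are a complex manifold $S$ and a holomorphic map $\mathbb P^1\times S\to X$ that is nonconstant on each $\mathbb P^1\times\{s\}$ and submersive at some point.

**Theorem** (Ou [Ou]). *The following are equivalent.*

- **(a)** *$K_X$ is not pseudoeffective.*
- **(b)** *Every point of $X$ lies on a rational curve.*
- **(c)** *$X$ is uniruled.*

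The content of the theorem is (a) ⇒ (b).

### Known proofs

The projective case is due to Miyaoka–Mori [MM] and Boucksom–Demailly–Păun–Peternell [BDPP]. Surfaces were treated by Yau [Yau] and threefolds by Brunella [Br]. Ou proved the general case using the projective case, an algebraicity criterion for foliations, and positivity of relative canonical bundles. Cao and Păun [CP] simplified his argument.

The most direct previous proof that I know is due to Li, Sun, Wang and Zhou [LSWZ]. It uses holomorphic discs, as do the works of Du–Guo–Xie [DGX] on Fano manifolds and of OpenAI [OAI] on hyperbolic manifolds (see also Iwai [Iw]). It has the following steps.

1. Prove a disc envelope theorem of Poletsky–Rosay type.
2. Minimize a two-parameter functional over discs of finite area. The functional combines the area, the exponential of a weighted area, and the Green energy of the area measure.
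3. Prove that the minimizer is of class $W^{1,p}$ up to the boundary.
4. Construct along it a holomorphic $W^{1,p}$ frame that is unitary on the boundary.
5. Deform the minimizer by Forstnerič's graph theorem.
6. Compute the second variations, including that of the area, and pass to the limit in both parameters.

Their argument also gives a sharp degree bound and applies to singular pairs. I do not recover those refinements.

### What is new

The theorem is not new; the contribution is a simpler proof. The main observation is that **the Green energy alone suffices as a penalty**. Its derivative along the dilations $f(z)\mapsto f(rz)$ dominates the square of the area, and it also controls $f'$ near the boundary (Lemma 3).

The area can therefore be dropped from the functional. It was the one term whose second variation involves derivatives of the variation field up to the boundary. The remaining terms need only sup norm estimates, and these hold uniformly along a suitable maximizing sequence.

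As a result, **no extremal disc is needed**. The existence and regularity of an extremal disc, the Sobolev frames, the graph theorem and the second variation of area all disappear. One elementary deformation lemma, used twice, replaces both the graph theorem and the envelope theorem.

### Borrowed ideas

- Deforming a disc along a frame that is unitary on the boundary comes from [DGX, OAI]. Uniform deformations of discs in projective manifolds appear in [DGX].
- Rewarding the derivative at the centre, comparing a disc with its dilates, and the determinant estimate at the centre come from [OAI, Iw].
- The Green energy, its monotonicity under dilation, and the use of its second variation come from [LSWZ].
- Bounding a frame by a curvature potential is due to Berndtsson–Rosay [BR].
- The factor $z^N$ in Section 4 is the device of Poletsky and Rosay [Po, Ro].
- Fibrewise holomorphic exponential maps were used by Demailly [De], and a nonlinear $\bar\partial$-equation is used to deform discs in [OAI].
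- Lemma 2 is known [La, Ya].

Apart from textbook material, the proof of (a) ⇒ (b) quotes only the three classical facts (F1)–(F3) below.

## 2. Notation and plan

Let $\mathbb D$ be the unit disc, $d\lambda$ Lebesgue measure divided by $\pi$, and $dm$ the uniform probability measure on $\partial\mathbb D$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Jensen's formula reads
$$\int_{\mathbb D}\log|z|^{-2}\,u_{z\bar z}\,d\lambda=\int_{\partial\mathbb D}u\,dm-u(0).\tag{1}$$

For a real $(1,1)$-form $\alpha=\frac i{2\pi}\sum\alpha_{j\bar k}\,dy^j\wedge d\bar y^k$, write $\alpha(v)=\sum\alpha_{j\bar k}v^j\bar v^k$. Throughout, $\omega$ is a Kähler form and $|v|^2=\omega(v)$. The form $\rho\in c_1(X)$ is the Chern form of a smooth Hermitian metric $|\cdot|_\rho$ on $\det T_X$. Thus $\rho=-dd^c\log|\gamma|_\rho^2$ for a local holomorphic generator $\gamma$.

Fix $x\in X$. A *disc* is a holomorphic map $f$ from a neighbourhood of $\overline{\mathbb D}$ to $X$ with $f(0)=x$. Its dilates are $f_r(z)=f(rz)$. For a closed real $(1,1)$-form $\alpha$, put
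$$T_\alpha(f)=\int_{\mathbb D}\log|z|^{-2}\,f^*\alpha .$$

Let $F(\cdot,s)$ be a holomorphic family of discs, with $s$ in a ball of $\mathbb C^n$. Put $\xi_i=\partial F/\partial s_i$ and $\Delta=\sum\partial_{s_i}\partial_{\bar s_i}$. Since $F^*\alpha$ has local potentials,
$$\Delta\,\alpha(\partial_zF)=\partial_z\partial_{\bar z}\sum_i\alpha(\xi_i).$$
The $\xi_i$ vanish at $z=0$, so (1) gives
$$\Delta T_\alpha=\int_{\partial\mathbb D}\sum_i\alpha(\xi_i)\,dm.\tag{2}$$

A *frame* along $f$ is a holomorphic family of isomorphisms $e(z):\mathbb C^n\to T_{f(z)}X$, $z\in\mathbb D$. We use the following facts.

**(F1) Mean value inequality** [MS, Lemma 4.3.1]. There are $\hbar,C>0$, depending only on $(X,\omega)$, with the following property. If a holomorphic map $f:\{|z-z_0|<r\}\to X$ has area $a<\hbar$, then $|f'(z_0)|^2\le Ca/r^2$.

**(F2) Gromov compactness** [Gr], [IS, Theorem 1]. A sequence of discs of bounded area has a subsequence that converges, over a smaller disc about $0$, to a holomorphic disc with finitely many trees of rational curves attached. In particular, either the subsequence converges uniformly near $0$, or a tree is attached at $0$ and one of its rational curves passes through the common centre $x$.

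**(F3) Unitary frames** [WM], [PS, Theorem 8.1.1]. A smooth positive definite Hermitian matrix function on $\partial\mathbb D$ equals $B^*B$ for some smooth $B:\overline{\mathbb D}\to GL_n(\mathbb C)$ that is holomorphic in $\mathbb D$. Holomorphic vector bundles on a disc are trivial. Hence, for any Hermitian metric on $X$, every disc has a frame that is continuous on $\overline{\mathbb D}$ and unitary on $\partial\mathbb D$.

Since $x$ is arbitrary, (a) ⇒ (b) follows from two statements.

**Proposition A.** *If $K_X$ is not pseudoeffective, then for suitable $\omega$ and $\rho$ the functional $T_{\rho-\omega}$ is unbounded above on discs.*

**Proposition B.** *If no rational curve passes through $x$, then for all $\omega$ and $\rho$ the functional $T_{\rho-\omega}$ is bounded above on discs.*

## 3. Deforming a disc

In this section, norms refer to a fixed Hermitian metric $g$ on $X$. For a disc $f$ and an integer $N\ge1$, put
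$$I_N(f)=\sup_{z\in\mathbb D}\int_{\mathbb D}\frac{|\zeta|^N\,|f'(\zeta)|}{|z-\zeta|}\,d\lambda(\zeta).$$

**Lemma 1.** *For each $\varepsilon\in(0,1)$ there is $\delta=\delta(X,g,\varepsilon)>0$ with the following property. Let $e$ be a frame along a disc $f$ with $\|e\|,\|e^{-1}\|\le\Lambda$ on $\mathbb D$. Suppose that $\sigma>0$ and $N\geq 1$ satisfy*
$$\sigma\sup_{\mathbb D}|z|^N\|e(z)\|\le\delta,\qquad \sigma\Lambda^5I_N(f)\le\delta .$$
*Then there is a holomorphic map $F:\mathbb D\times\{s\in\mathbb C^n:|s|<\sigma\}\to X$ with*
$$F(z,0)=f(z),\qquad F(0,s)=x,\qquad \partial_sF=z^NR\,e,$$
*where $R(z,s):T_{f(z)}X\to T_{F(z,s)}X$ is continuous in $(z,s)$ and satisfies*
$$(1-\varepsilon)|v|\le|Rv|\le(1+\varepsilon)|v|.$$
*In particular, $Re$ is a frame along each $F(\cdot,s)$.*

*Proof.* Constants $C$ depend only on $(X,g)$ and on a fixed finite atlas $(\varphi_j)$ with a subordinate partition of unity $(\chi_j)$. For $y'$ near $y$, put
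$$\psi_{j,y}(y')=(d\varphi_j)_y^{-1}\big(\varphi_j(y')-\varphi_j(y)\big)\in T_yX,\qquad \psi_y=\sum_j\chi_j(y)\,\psi_{j,y}.$$
These maps are holomorphic in $y'$, vanish at $y'=y$, and have the identity as differential there. So $\psi_y$ has a holomorphic inverse $\Phi_y$ on a ball $\{|v|\le\delta_0\}$ of fixed radius, and $\Phi_y(v)$ is smooth in $(y,v)$.

Let $v$ be a $C^1$ section of $f^*T_X$ with $|v|\le\delta_0$, and put $F(z)=\Phi_{f(z)}(v(z))$. Each $\psi_{j,y}$ is also holomorphic in $y$. Differentiating $v=\psi_f(F)$ therefore gives
$$\partial_{\bar z}v=Q(z,v)+d\psi_f(\partial_{\bar z}F),$$
where
$$Q(z,v)=\sum_j\partial_{\bar z}(\chi_j\circ f)\;\psi_{j,f(z)}\big(\Phi_{f(z)}(v)\big).$$
Thus $F$ is holomorphic exactly when $\partial_{\bar z}v=Q(z,v)$. The map $Q$ is smooth, and holomorphic in $v$. Since $\psi_{j,y}(\Phi_y(v))=v+O(|v|^2)$ and $\sum\bar\partial\chi_j=0$, we have
$$|Q(z,v)|\le C|f'(z)|\,|v|^2.$$

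Take $\delta\le\delta_0/4$ and substitute $v=z^Ne\,w$, with $w\in\mathbb C^n$ and $|w|\le4\sigma$. The equation becomes
$$\partial_{\bar z}w=q(z,w):=z^{-N}e^{-1}Q(z,z^Ne\,w).$$
Because $Q$ vanishes to second order in $v$, the map $q$ is smooth and $|q|\le C\Lambda^3|z|^N|f'|\,|w|^2$. By Cauchy's estimate,
$$\|\partial_wq\|\le C\sigma\Lambda^3|z|^N|f'|\qquad\text{for }|w|\le2\sigma.$$

On continuous maps $w:\mathbb D\to\mathbb C^n$ with $\sup|w|\le2\sigma$, define
$$\mathcal Pw(z)=\int_{\mathbb D}\frac{q(\zeta,w(\zeta))}{z-\zeta}\,d\lambda(\zeta).$$
Then $\mathcal P0=0$, and $\mathcal P$ is Lipschitz in the sup norm with constant
$$\kappa\le C\sigma\Lambda^3I_N(f)\le C\delta\Lambda^{-2}.$$
Since $\Lambda\ge1$, we have $\kappa\le\frac12$ for small $\delta$. For $|s|<\sigma$, the equation $w=s+\mathcal Pw$ then has a unique solution $w(\cdot,s)$. It vanishes for $s=0$. It is holomorphic in $s$, being the uniform limit of the Picard iterates. Moreover $w-s$ is $2\kappa$-Lipschitz in $s$, so $\|\partial_sw-\mathrm{Id}\|\le2\kappa$.

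The Cauchy transform inverts $\partial_{\bar z}$. It sends bounded functions to Hölder functions, and locally Hölder functions to $C^1$ functions. So $w$ is $C^1$ in $z$ and solves $\partial_{\bar z}w=q(z,w)$. Therefore
$$F(z,s)=\Phi_{f(z)}\big(z^Ne(z)w(z,s)\big)$$
is holomorphic, and $\partial_sF=z^NRe$ with
$$R=d\Phi_{f(z)}\circ e\,(\partial_sw)\,e^{-1}.$$
Here $d\Phi_{f(z)}$ is evaluated at a vector of length at most $2\delta$, and $\|e(\partial_sw)e^{-1}-\mathrm{Id}\|\le 2\kappa\Lambda^2\le C\delta$. So $R$ changes lengths by a factor $1+O(\delta)$. ∎

## 4. Proof of Proposition A

**Lemma 2.** *If $K_X$ is not pseudoeffective, there are $\omega$, $\rho$ and a Hermitian metric $g$ with $\operatorname{tr}_g(\rho-\omega)\ge1$ everywhere.*

*Proof.* Let $\rho_0$ be any Chern form of $\det T_X$. The pseudoeffective cone is closed, so we can choose $\omega$ so small that $[2\omega-\rho_0]$ is not pseudoeffective.

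The closed real $(1,1)$-currents with class in $\mathbb R_{\ge0}[2\omega-\rho_0]$ form a weakly closed convex cone. It is disjoint from the weakly compact convex set of all positive $(1,1)$-currents $\Theta$ with $\int\Theta\wedge\omega^{n-1}=1$. By Hahn–Banach, some smooth real $(n-1,n-1)$-form $\Omega$ pairs positively with the second set and nonpositively with the first. Thus $\Omega$ is positive definite, $dd^c\Omega=0$, and
$$\int\rho_0\wedge\Omega\ge2\int\omega\wedge\Omega.$$

Define $g$ by $\alpha\wedge\Omega=(\operatorname{tr}_g\alpha)\,\omega\wedge\Omega$ for all $(1,1)$-forms $\alpha$. Then $\operatorname{tr}_g\omega=1$. The elliptic operator $u\mapsto\operatorname{tr}_gdd^cu$ has index zero, and its kernel consists of the constants by the maximum principle. Its image therefore has codimension one. Since $dd^c\Omega=0$, the image is the space of functions with zero integral against $\omega\wedge\Omega$.

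So we can choose $\rho=\rho_0+dd^cu$ with $\operatorname{tr}_g\rho$ constant. The constant is at least $2$. ∎

Put $\alpha=\rho-\omega$, with $\omega,\rho,g$ as in Lemma 2. By compactness there is $\varepsilon\in(0,\frac12)$ with the following property. If a linear map $\mathbb C^n\to(T_yX,g)$ has all its singular values in $[1-2\varepsilon,1+2\varepsilon]$, then its columns $v_i$ satisfy $\sum\alpha(v_i)\ge\frac12$. Take $\delta$ from Lemma 1 and put $\sigma=\delta/2$.

Let $f$ be any disc, and let $e$ be a frame as in (F3) for the metric $g$. For large $N$ we have $|z|^N\|e(z)\|\le2$ on $\mathbb D$. Also $I_N(f)\to0$ by Hölder's inequality, because $f'$ is bounded. Fix $N$ so large that Lemma 1 applies, and let $F$ be the resulting family.

For $r<1$ close to $1$, the singular values of $\partial_sF=z^NRe$ on $|z|=r$ lie in $[1-2\varepsilon,1+2\varepsilon]$. By (2), the function
$$s\mapsto T_\alpha\big(F(r\,\cdot,s)\big)-\frac{|s|^2}{2n}$$
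is subharmonic on $|s|<\sigma$. So for some $s$ with $|s|=\sigma/2$,
$$T_\alpha\big(F(r\,\cdot,s)\big)\ge T_\alpha(f_r)+\frac{\sigma^2}{8n}.$$
Letting $r\to1$ gives $\sup T_\alpha\ge T_\alpha(f)+\sigma^2/(8n)$. Since $\sigma$ does not depend on $f$, the supremum is infinite. ∎

## 5. The Green energy

From now on, norms refer to $\omega$. For a disc $f$, let $\mu=f^*\omega=|f'|^2d\lambda$ and put
$$A(f)=\mu(\mathbb D),\qquad L(f)=\log\big(1+|f'(0)|^2\big),\qquad E(f)=\iint_{\mathbb D^2}G\,d\mu\,d\mu,$$
where
$$G(z,\zeta)=\log\left|\frac{1-z\bar\zeta}{z-\zeta}\right|^2>0.$$

A dot denotes the derivative along dilations. For example, $\dot E(f)$ is the derivative of $E(f_r)$ with respect to $\log r^2$ at $r=1$. A change of variables gives
$$\dot T_\alpha=\int_{\mathbb D}f^*\alpha,\qquad \dot T_\omega=A,\qquad 0\le\dot L\le1.\tag{3}$$

**Lemma 3.**

1. *$\dot E\ge A^2$.*
2. *If $E(f)+\dot E(f)\le M$, then $|f'(z)|^2\le C_M(1-|z|^2)^{-3/2}$ on $\mathbb D$, with $C_M$ independent of $f$.*
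3. *In a holomorphic family of discs, $\Delta E\le2A\,\max_{\partial\mathbb D}\sum_i|\xi_i|^2$.*

*Proof.* (1) We have
$$E(f_r)=\iint_{|z|,|\zeta|<r}G(z/r,\zeta/r)\,d\mu\,d\mu.$$
For $z\ne\zeta$, the kernel vanishes when $r=\max(|z|,|\zeta|)$. Its derivative with respect to $\log r^2$ is $H(z/r,\zeta/r)$, where
$$H(z,\zeta)=\frac{1-|z\zeta|^2}{|1-z\bar\zeta|^2}=1+2\operatorname{Re}\sum_{k\ge1}(z\bar\zeta)^k .$$
The kernel $H$ is positive and integrable on $\mathbb D^2$. By Tonelli's theorem,
$$\dot E=\iint H\,d\mu\,d\mu=A^2+2\sum_{k\ge1}\Big|\int z^k\,d\mu\Big|^2\ge A^2 .$$

(2) Fix $z_0\in\mathbb D$ and put $d=1-|z_0|$. Let $V=\{|z-z_0|<\kappa d\}$, where $0<\kappa<\frac14$. For $z,\zeta\in V$ we have
$$d/2\le1-|z\zeta|\le|1-z\bar\zeta|\le3d.$$
So $G\ge2\log\frac1{4\kappa}$ and $H\ge\frac1{18d}$ on $V\times V$. It follows that
$$\mu(V)^2\le\frac{M}{2\log\frac1{4\kappa}}\qquad\text{and}\qquad\mu(V)^2\le18Md .$$
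Choose $\kappa=\kappa(M)$ so that the first bound gives $\mu(V)<\hbar$. Then (F1) and the second bound give
$$|f'(z_0)|^2\le C(\kappa d)^{-2}\sqrt{18Md},$$
which is the claim.

(3) Put $a=|\partial_zF|^2$, $b_i=\langle\xi_i,\partial_zF\rangle$ and $K=\sum|\xi_i|^2$. Closedness of $F^*\omega$ and the Cauchy–Schwarz inequality give
$$\partial_{s_i}a=\partial_zb_i,\qquad\Delta a=K_{z\bar z},\qquad\sum|b_i|^2\le aK .$$
Write $\mathcal Gu=\int G(\cdot,\zeta)u(\zeta)\,d\lambda(\zeta)$, so that $(\mathcal Gu)_{z\bar z}=-u$ and $\mathcal Gu=0$ on $\partial\mathbb D$. Put $u_i=\mathcal G(\partial_zb_i)$. Differentiating $E=\int a\,\mathcal Ga\,d\lambda$ gives
$$\Delta E=2\int a\,\mathcal G(K_{z\bar z})\,d\lambda+2\sum_i\int(\partial_zb_i)\,\bar u_i\,d\lambda .$$

The function $\mathcal G(K_{z\bar z})+K$ is harmonic with boundary values $K$. So the first term is at most $2A\max_{\partial\mathbb D}K-2\int aK\,d\lambda$.

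For the second term, use $\partial_zb_i=-(u_i)_{z\bar z}$ and integrate by parts in two ways:
$$\int(\partial_zb_i)\,\bar u_i\,d\lambda=\|\partial_{\bar z}u_i\|_{L^2}^2=-\int b_i\,\overline{\partial_{\bar z}u_i}\,d\lambda .$$
By Cauchy–Schwarz this number is at most $\|b_i\|_{L^2}^2$. So the second term is at most $2\int aK\,d\lambda$. Adding the two bounds proves the claim. ∎

The absence of rational curves through $x$ enters only through the next lemma.

**Lemma 4.** *Suppose no rational curve passes through $x$. For every $a>0$ there is $C_a$ such that, on all discs,*
$$L\le\frac{T_\omega}a+C_a,\qquad T_\omega\le\frac Ea+C_a .$$

*Proof.* By (F2), every sequence of discs of area at most $a$ has a subsequence whose derivatives are uniformly bounded near $0$. Both $L$ and $T_\omega$ are bounded along that subsequence. So they are bounded by some $C_a$ on all discs of area at most $a$.

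If $A(f)>a$, choose $r$ with $A(f_r)=a$. At each $f_t$ with $r\le t\le1$ we have $A\ge a$. So (3) and Lemma 3(1) give $\dot L\le\dot T_\omega/a$ and $\dot T_\omega\le\dot E/a$ there. Integrate these inequalities from $f_r$ to $f$. ∎

## 6. Proof of Proposition B

For $0<\eta\le1$, put
$$J=T_{\rho-\omega}+L-\eta E,\qquad m_\eta=\sup_{\text{discs}}J .$$
We show that $m_\eta$ is bounded independently of $\eta$. Since $L\ge0$, letting $\eta\to0$ for each fixed disc then proves the proposition.

The constants $C_0,\dots,C_4$ below depend only on $(X,\omega,|\cdot|_\rho,x)$, and **not on $\eta$**. Choose $C_0$ with $-C_0\omega\le\rho-\omega\le C_0\omega$.

**Step 1. A good maximizing sequence.** By Lemma 4, $J+\frac\eta2E$ is bounded above. So $m_\eta<\infty$, and $E$ is bounded on $\{J\ge0\}$.

If a disc satisfies $\dot J\ge-1$, then (3) and Lemma 3(1) give
$$\eta\dot E\le C_0A+2\le C_0\dot E^{1/2}+2.$$
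Put $C_1=C_0+2$. Treating the cases $\dot E\le1$ and $\dot E\ge1$ separately, we obtain
$$\dot J\ge-1\quad\Longrightarrow\quad\eta A\le\eta\,\dot E^{1/2}\le C_1.\tag{4}$$

Take discs $f^k$ with $J(f^k)\to m_\eta$. Replace each by a dilate that maximizes $r\mapsto J(f^k_r)$ on $[0,1]$. Then $\dot J(f^k)\ge0$. Also $J(f^k)\ge0$, because $J$ vanishes on the constant disc. Hence $E(f^k)$ and $\dot E(f^k)$ are bounded, and Lemma 3(2) gives
$$|(f^k)'(z)|^2\le M(1-|z|^2)^{-3/2}.\tag{5}$$
The constant $M$, like $M'$ and $\sigma$ below, may depend on $\eta$ but not on $k$.

**Step 2. Deformations of uniform size.** By (F3), choose a frame $e^k$ along $f^k$ that is unitary on $\partial\mathbb D$.

Let $\gamma$ be a nowhere vanishing holomorphic section of the pullback of $T_X$ or $T_X^*$ by $f^k$. The curvature of $\omega$ is bounded, so
$$(\log|\gamma|)_{z\bar z}\ge-C|(f^k)'|^2.$$
On the other hand,
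$$\big(-\sqrt{1-|z|^2}\,\big)_{z\bar z}\ge\tfrac14(1-|z|^2)^{-3/2}.$$
By (5), there is $M'$ such that $\log|\gamma|-M'\sqrt{1-|z|^2}$ is subharmonic. Apply the maximum principle to $\gamma=e^kc$ and $\gamma=c^{\mathsf T}(e^k)^{-1}$, for constant unit vectors $c\in\mathbb C^n$. This gives
$$\|e^k(z)\|,\ \|e^k(z)^{-1}\|\le\exp\big(M'\sqrt{1-|z|^2}\,\big).\tag{6}$$

By (5) and integration in polar coordinates,
$$I_1(f^k)\le C\sqrt M\,\sup_{0\le p\le1}\int_0^1(1-t)^{-3/4}\log\frac4{|t-p|}\,dt.$$
The right side is finite by Hölder's inequality.

So Lemma 1 applies with $g=\omega$, $N=1$, $\varepsilon=\frac12$, $\Lambda=e^{M'}$ and a radius $\sigma>0$ independent of $k$. Let $F^k$ be the resulting families.

**Step 3. A finite-dimensional maximum.** Choose $r_k<1$ with $J(f^k_{r_k})+\log r_k^2\to m_\eta$. Consider the smooth function
$$(r,s)\mapsto J\big(F^k(r\,\cdot,s)\big)+\log r^2-|s|^2,\qquad 0<r\le r_k,\quad|s|\le\sigma/2 .$$
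Since $J\le m_\eta$, it attains its maximum, and the maximum tends to $m_\eta$ as $k\to\infty$. So at the maximum points we have $r\to1$, $s\to0$ and $J\to m_\eta$.

Fix a large $k$, let $(r,s)$ be a maximum point, and put $h=F^k(r\,\cdot,s)$. We may assume that
$$|s|<\sigma/2,\qquad r\ge\tfrac12,\qquad\exp\big(M'\sqrt{1-r^2}\,\big)\le2,\qquad J(h)\ge m_\eta-1 .$$
Decreasing $r$ does not increase the function, and $s$ is an interior maximum. Therefore
$$\dot J(h)\ge-1,\qquad\Delta J\le n.\tag{7}$$
Here and below, $\Delta$ is taken in the family $s'\mapsto F^k(r\,\cdot,s')$ at $s'=s$.

The variation fields of this family are $\xi_i=z\,\tilde e_i$, where $\tilde e_1,\dots,\tilde e_n$ are the columns of the frame
$$\tilde e(z)=r\,R(rz,s)\,e^k(rz)$$
along $h$. By (6),
$$\|\tilde e\|\le3,\qquad\|\tilde e^{-1}\|\le8\qquad\text{on }\partial\mathbb D.\tag{8}$$

**Step 4. The estimate.** By (2) and (8), $\Delta T_{\rho-\omega}\ge-9nC_0$. By Lemma 3(3), (8), (7) and (4),
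$$\eta\,\Delta E\le18n\,\eta A(h)\le18nC_1 .$$
Hence the second inequality in (7) gives
$$\Delta L\le C_2:=n+9nC_0+18nC_1 .$$

The derivative at the centre of the disc $F^k(r\,\cdot,s')$ is a holomorphic function of $s'$ with values in $T_xX$. Its Jacobian at $s'=s$ is $\tilde e(0)$. The complex Hessian of $v\mapsto\log(1+|v|^2)$ is positive definite with determinant $(1+|v|^2)^{-n-1}$. The arithmetic–geometric mean inequality therefore gives
$$|\tilde e_1\wedge\dots\wedge\tilde e_n|^2(0)\;e^{-(n+1)L(h)}\le(\Delta L/n)^n\le(C_2/n)^n.\tag{9}$$

The function $u=\log|\tilde e_1\wedge\dots\wedge\tilde e_n|_\rho^2$ satisfies $dd^cu=-h^*\rho$. By (1),
$$T_\rho(h)=u(0)-\int_{\partial\mathbb D}u\,dm.$$
The two metrics on $\det T_X$ are comparable. So (9) bounds $u(0)$ from above, and (8) bounds $u$ from below on $\partial\mathbb D$. We obtain
$$T_\rho(h)\le(n+1)L(h)+C_3 .$$

Finally, Lemma 4 with $a=n+2$ gives $(n+2)L-T_\omega\le C_4$ on all discs. Therefore
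$$m_\eta-1\le J(h)\le T_\rho(h)-T_\omega(h)+L(h)\le C_3+C_4 .$$
This bound does not depend on $\eta$. ∎

## 7. End of the proof of the theorem

**(a) ⇒ (b).** Combine Propositions A and B at each point $x$.

The other two implications are standard.

**(b) ⇒ (c).** The nonconstant holomorphic maps $\mathbb P^1\to X$ form a second countable complex space with a holomorphic evaluation map [Do]. Its reduction is a countable union of complex manifolds $S$. By (b) and Sard's theorem, one of the evaluation maps $\mathbb P^1\times S\to X$ is submersive somewhere.

One can also take a compact parameter space. The space of maps is Zariski open in the Douady space of $\mathbb P^1\times X$, whose irreducible components are compact [Fu]. So evaluation extends to a dominant meromorphic map $\mathbb P^1\times Y\dashrightarrow X$, with $Y$ compact and irreducible, that does not factor through $Y$.

**(c) ⇒ (a).** Cut $S$ down to a ball of dimension $n-1$ such that the map $u:\mathbb P^1\times S\to X$ is a local isomorphism somewhere. Its Jacobian is a nonzero morphism $u^*K_X\to K_{\mathbb P^1\times S}$. So $u^*K_X$ has degree at most $-2$ on $\mathbb P^1\times\{s\}$ for general $s$.

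If $K_X$ were pseudoeffective, it would carry a singular metric with plurisubharmonic local weights. Their pullbacks are not identically $-\infty$, because $u$ is open somewhere. So they restrict to subharmonic weights on $\mathbb P^1\times\{s\}$ for almost every $s$. The degree is then nonnegative, a contradiction. ∎
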